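\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of Tomescu's graph coloring conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tomescu conjectured in 1971, and Fox, He, and Manners proved, that for $k\ge4$ a connected $k$-chromatic graph of order $n$ has no more than $k!(k-1)^{n-k}$ proper $k$-colorings, and that the only extremal graphs are those grown from $K_k$ by adding leaves. We give a short, self-contained proof of both statements, which treats all $k\ge4$ and all $n$ at once. The main step is to contract the whole neighborhood of a vertex, which shows that the neighborhoods in a smallest counterexample are rarely monochromatic.
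\end{abstract}

\section{Introduction}

A \emph{$k$-coloring} of a finite simple graph $G=(V,E)$ is a map $c:V\to\{1,\ldots,k\}$ that gives adjacent vertices different colors. We write $P_G(k)$ for the number of $k$-colorings, $\chi(G)$ for the least $k$ with $P_G(k)>0$, and $N(v)$ for the set of neighbors of a vertex $v$. The function $P_G$ is the \emph{chromatic polynomial}, which goes back to Birkhoff \cite{Bi} and Whitney \cite{Wh}.

The clique $K_k$ has $k!$ colorings with $k$ colors, and adding a leaf to a graph multiplies its number of $k$-colorings by $k-1$. Adding $n-k$ leaves to $K_k$, one after another, therefore produces a graph with $P_G(k)=k!(k-1)^{n-k}$. The graphs that arise in this way are exactly the connected graphs whose \emph{$2$-core}, the largest subgraph of minimum degree at least two, is a $k$-clique. In 1971, Tomescu \cite{To71} conjectured that for $k\ge4$ they have the most $k$-colorings among connected $k$-chromatic graphs of order $n$. The $5$-cycle shows that this fails for $k=3$.

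Tomescu \cite{To90} settled the planar case, and Knox and Mohar \cite{KM4,KM5} the cases $k=4$ and $k=5$. The conjecture was then proved in full by Fox, He, and Manners \cite{FHM}.

\begin{thm}\label{thm:main}
Let $k\ge4$, and let $G$ be a connected $n$-vertex graph with $\chi(G)=k$. Then
\[
P_G(k)\le k!(k-1)^{n-k},
\]
and equality holds exactly when the $2$-core of $G$ is a $k$-clique.
\end{thm}

Engbers, Erey, Fox, and He \cite{EEFH} used the estimates of \cite{FHM} to obtain a sharp bound for $2$-connected graphs. Recently, Sun, Wang, and Zeng \cite{SWZ} extended Theorem~\ref{thm:main} to colorings with any number $q\ge k$ of colors. Their argument covers $q>k\ge6$, and relies on \cite{FHM} for $q=k$.

In this paper we give a much shorter proof of Theorem~\ref{thm:main}. Its framework is due to Fox, He, and Manners: take a smallest counterexample, color it greedily in a random order, and obtain the factor $k!$ from $k$ vertices that see every color but their own. To handle the remaining vertices, they identify two vertices at a time and deduce that any given pair shares a color with probability less than $1/(k-1)$. From there they need a linear program, an edge bound of Gallai \cite{Ga} for critical graphs with $n\le2k-2$, a second optimization for $k=4$, and the list of $4$-critical graphs on seven vertices.

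We replace all of these steps by one observation. A vertex of degree at least three has on average fewer than $k-1$ available colors as soon as \emph{two} colors occur among its neighbors. So only monochromatic neighborhoods need to be controlled, and the colorings in which $N(v)$ is monochromatic can be counted exactly by contracting all the edges at $v$.

Section~\ref{sec:over} contains the estimates for greedy coloring, with proofs of everything we borrow from \cite{FHM}. In Section~\ref{sec:setup} we study a smallest counterexample and carry out the contraction. Section~\ref{sec:main} combines the two.

\section{The Overprediction Lemma}\label{sec:over}

Throughout this section, $G=(V,E)$ is a graph with $\chi(G)=k$. Given a $k$-coloring $c$ and a linear ordering $\pi$ of $V$, say that a color is \emph{blocked} at $v$ if $c$ uses it on a neighbor of $v$ that precedes $v$ in $\pi$. Let $X_\pi(c,v)$ be the number of colors that are not blocked at $v$. This number is positive, since $c(v)$ is never blocked. The symbols $\E_c$ and $\E_\pi$ denote averages over all $k$-colorings and over all orderings.

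The first lemma is the Overprediction Lemma of \cite{FHM}, a relative of Radhakrishnan's entropy proof of Br\'egman's theorem \cite{Ra}.

\begin{lem}\label{lem:over}
For every ordering $\pi$,
\[
\log P_G(k)\le \E_c\sum_{v\in V}\log X_\pi(c,v).
\]
\end{lem}

\begin{proof}
Go through the vertices in the order $\pi$, giving each a uniformly random color not used on its earlier neighbors, and stop if there is no such color. This process outputs a given $k$-coloring $c$ with probability $p(c)=\prod_v X_\pi(c,v)^{-1}$. These probabilities sum to at most $1$, so by the concavity of the logarithm,
\[
\E_c\log p(c)\le\log\E_c\,p(c)\le-\log P_G(k).\qedhere
\]
\end{proof}

Following \cite{FHM}, we call a vertex $v$ \emph{radiant} in $c$ if all $k-1$ colors other than $c(v)$ occur on $N(v)$. At the other extreme, we call $v$ \emph{dull} in $c$ if only one color occurs on $N(v)$. The next fact is standard.

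\begin{lem}\label{lem:radiant}
Every $k$-coloring of $G$ has a radiant vertex of each color.
\end{lem}

\begin{proof}
If no vertex of color $i$ is radiant, move each vertex of color $i$ to another color that is absent from its neighborhood. The moved vertices are pairwise nonadjacent, so the result is a proper coloring with $k-1$ colors, contrary to $\chi(G)=k$.
\end{proof}

We now average over the ordering. Part (a) below and the first sentence of the proof of (b) are also from \cite{FHM}.

\begin{lem}\label{lem:local}
Fix a $k$-coloring $c$ and a vertex $v$ of degree at least three.
\begin{enumerate}
\item[(a)] If $v$ is radiant, then $\E_\pi\log X_\pi(c,v)\le\frac1k\log k!$.
\item[(b)] If $v$ is dull, then $\E_\pi X_\pi(c,v)\le k-\frac34$. Otherwise, $\E_\pi X_\pi(c,v)\le k-\frac76$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $k-1$ neighbors of $v$ with distinct colors. The number $J$ of them that precede $v$ is uniformly distributed on $\{0,\ldots,k-1\}$, and $X_\pi(c,v)\le k-J$.

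(b) A color that occurs on $m$ neighbors of $v$ is blocked unless $v$ precedes them all, and so is blocked with probability $m/(m+1)$. If one color occurs on $N(v)$, then it occurs at least three times, and the expected number of blocked colors is at least $\frac34$. If exactly two colors occur, then one of them occurs at least twice, and the expectation is at least $\frac12+\frac23=\frac76$. If three or more occur, it is at least $\frac32$.
\end{proof}

\section{Setup}\label{sec:setup}

Fix $k\ge4$. We have seen that equality holds in Theorem~\ref{thm:main} when the $2$-core is a $k$-clique. Thus, if the theorem fails for this $k$, there is a connected graph $G=(V,E)$ with $\chi(G)=k$ whose $2$-core is not a $k$-clique, and whose order $n$ satisfies
\begin{equation}\label{eq:bad}
P_G(k)\ge k!(k-1)^{n-k}.
\end{equation}
In this section and the next, $G$ is such a graph with $n$ as small as possible. Since $G\ne K_k$, we have $n>k$. We begin with the usual reduction to graphs of large minimum degree.

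\begin{lem}\label{lem:degree}
Every vertex of $G$ has degree at least $k-1$.
\end{lem}

\begin{proof}
Suppose $u$ has degree at most $k-2$. A $(k-1)$-coloring of $G-u$ would extend to $G$, so some component of $G-u$ has chromatic number $k$. Add the other vertices of $G$ to this component one at a time, keeping the induced subgraph connected, and let $v$ be the last vertex added. Then $G-v$ is connected and $k$-chromatic, so the minimality of $n$ gives
\[
P_G(k)\le(k-1)P_{G-v}(k)\le k!(k-1)^{n-k}.
\]
By \eqref{eq:bad}, both inequalities are equalities. The first then says that $N(v)$ is monochromatic in every $k$-coloring of $G-v$. The second says, again by minimality, that $G-v$ is grown from $K_k$ by adding leaves.

Any two vertices of such a graph receive different colors in some $k$-coloring. Indeed, if we color the clique and then the other vertices in the order they were added, each added vertex has $k-1\ge2$ choices, so the later of the two can avoid the color of the earlier. Hence $v$ has only one neighbor, and the $2$-core of $G$ is a $k$-clique, a contradiction.
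\end{proof}

The following lemma is the new ingredient.

\begin{lem}\label{lem:dull}
In a uniformly random $k$-coloring of $G$, the expected number of dull vertices is at most $(n-k)/3$.
\end{lem}

\begin{proof}
If no vertex is dull in any $k$-coloring, there is nothing to prove. Otherwise, let $v$ be any vertex that is dull in at least one $k$-coloring, so that $N(v)$ is an independent set. Write $d=|N(v)|\ge k-1$. Contract the $d$ edges at $v$, merging $\{v\}\cup N(v)$ into a single vertex $w$ and discarding repeated edges. The resulting graph $G'$ is connected and has $n-d$ vertices.

For any set of colors, a coloring of $G$ in which $v$ is dull is the same thing as a coloring of $G'$ together with a color for $v$ that differs from the color of $w$; the vertices of $N(v)$ all take the color of $w$. It follows that $G'$ has a $k$-coloring but no $(k-1)$-coloring, so $\chi(G')=k$. By the minimality of $n$ and \eqref{eq:bad},
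\[
\Pr[v\text{ is dull}]=\frac{(k-1)P_{G'}(k)}{P_G(k)}
\le\frac{(k-1)\cdot k!(k-1)^{n-d-k}}{k!(k-1)^{n-k}}
=\frac{1}{(k-1)^{d-1}}\le\frac19 .
\]
The expected number of dull vertices is therefore at most $n/9$.

Moreover, the $k$-chromatic graph $G'$ has at least $k$ vertices, so $n-k\ge d\ge k/2$. This gives $n\le3(n-k)$, and hence $n/9\le(n-k)/3$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the theorem fails, and let $G$ be the smallest counterexample chosen in Section~\ref{sec:setup}. All its degrees are at least three by Lemma~\ref{lem:degree}, so Lemma~\ref{lem:local} applies to every vertex. Using Lemma~\ref{lem:radiant}, fix for each $k$-coloring $c$ a set $R(c)$ of exactly $k$ radiant vertices.

Choose a $k$-coloring $c$ uniformly at random, then a vertex $v$ uniformly from the $n-k$ vertices outside $R(c)$, and independently a uniformly random ordering $\pi$. Put $X=X_\pi(c,v)$. By Lemma~\ref{lem:dull}, the vertex $v$ is dull in $c$ with probability at most $\frac13$, so Lemma~\ref{lem:local}(b) gives
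\[
\E X\le k-\frac13\cdot\frac34-\frac23\cdot\frac76=k-\frac{37}{36}<k-1 .
\]

Now average the inequality of Lemma~\ref{lem:over} over $\pi$. By Lemma~\ref{lem:local}(a), the vertices in $R(c)$ contribute at most $\log k!$ in total, and the other vertices contribute $(n-k)\,\E\log X$. Since the logarithm is concave and $n>k$,
\[
\log P_G(k)\le\log k!+(n-k)\log\E X<\log k!+(n-k)\log(k-1).
\]
This contradicts \eqref{eq:bad}.
\end{proof}

\section{Concluding Remarks}

The proof shows why $k=3$ is different. In that case the minimum degree need only be two. A vertex of degree two has on average at most one blocked color even when it is not dull, so the surplus in Lemma~\ref{lem:local}(b) that pays for the dull vertices disappears.

The minimality of $G$ was used only to bound the degrees and the number of dull vertices. A vertex that lies in a triangle is never dull. The calculation in Section~\ref{sec:main} therefore gives, with no induction,
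\[
P_G(k)\le k!\Big(k-\frac76\Big)^{n-k}
\]
for every $k$-chromatic graph of order $n$ and minimum degree at least three in which each vertex lies in a triangle.

Finally, as in \cite{FHM}, the existence of radiant vertices depends on the number of colors being exactly $\chi(G)$. The argument above therefore does not by itself give the extension to $q>k$ colors proved in \cite{KM4,KM5,SWZ}.

\end{document}
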